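\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,enumitem,microtype}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\chis}{\chi_{\mathrm{s}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Star, Acyclic, and Injective Coloring of Split, $2P_2$-Free,\\ and $(2P_1+P_4)$-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is acyclic, star, or injective if it has no
two-colored cycle, four-vertex path, or three-vertex path,
respectively. Bok, Jedli\v{c}kov\'a, Martin, Ochem, Paulusma, and Smith
classified the complexity of the three coloring problems on $H$-free
graphs, leaving one graph $H$ open for each problem. We settle all
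three cases. Star coloring is NP-complete on split graphs, and hence on
$2P_2$-free graphs, even when the number of colors equals the clique
number. Injective coloring is NP-complete on $(2P_1+P_4)$-free graphs.
Acyclic coloring is NP-complete on $2P_2$-free graphs. Thus, unless
$\mathrm{P}=\mathrm{NP}$, star and acyclic coloring are polynomial on
$H$-free graphs exactly when $H$ is an induced subgraph of $P_4$, and
injective coloring is polynomial exactly when $H$ is a proper induced
subgraph of $2P_1+P_4$. We also determine the star chromatic number of
every strongly chordal split graph.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A proper coloring makes the union of any two color classes bipartite.
An acyclic coloring requires this union to induce a forest. A star
coloring requires a forest of stars, and an injective coloring allows
only isolated vertices and edges. Small bipartite graphs separate the
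four notions. Two colors suffice for a proper coloring of the
four-cycle, but not for an acyclic one. They suffice for an acyclic
coloring of the four-vertex path, but not for a star coloring, and for a
star coloring of the three-vertex path, but not for an injective one.
Acyclic coloring goes back to Gr\"unbaum~\cite{Grunbaum1973}. Star
coloring arises in the estimation of sparse Hessian
matrices~\cite{ColemanMore1984}, and injective coloring models channel
assignment under the name $L(1,1)$-labeling.

We consider these problems on graphs with one forbidden induced
subgraph $H$, with the number of colors as part of the input. For
ordinary coloring, Kr\'al', Kratochv\'il, Tuza, and Woeginger found the
exact boundary. The problem is polynomial if $H$ is an induced subgraph
of $P_4$ or $P_1+P_3$, and NP-complete otherwise~\cite{Kral2001}. The
three stronger requirements restrict how different color classes meet,
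so they can remain difficult on graphs whose ordinary colorings are
well understood. Split graphs are an example. Their star chromatic
number is the clique number or one more, and the difficulty lies in
telling these two values apart.

Lyons gave linear-time algorithms for acyclic and star coloring of
$P_4$-free graphs~\cite{Lyons2011}. Every proper coloring of a chordal
graph is acyclic~\cite{Gebremedhin2009}, whereas injective coloring is
NP-complete on split graphs~\cite{Bodlaender2004}. Bok,
Jedli\v{c}kov\'a, Martin, Ochem, Paulusma, and Smith studied all three
problems on $H$-free graphs~\cite{Bok2025}. They obtained full
classifications for a fixed number of colors. When this number is part
of the input, they classified every $H$ except $2P_2$ for acyclic and
star coloring, and every $H$ except $2P_1+P_4$ for injective coloring.
They posed these three cases as open problems. Ben\'itez-Bobadilla et
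al.\ recently studied star colorings of split graphs and other chordal
classes~\cite{Benitez2026}. To our knowledge, the three cases have
remained open, as has the complexity of star coloring on split graphs.

Our starting point is a reduction of Das and Santra for proper
conflict-free coloring of undirected path graphs~\cite{DasSantra2026}.
They take exactly as many colors as there are vertices in a central
clique and name each color by its vertex. A count with no slack then
forces one of two perfect matchings on each variable cycle. We adapt
this scheme to star and injective coloring. For star coloring, the
count is taken over pairs of vertices and forces a tournament. For
injective coloring, a closed neighborhood replaces the central clique.
Our acyclic reduction uses a coarser count in the complement graph.
The view of acyclic colorings as matchings in the complement whose
edges pairwise touch was used for co-bipartite graphs in~\cite{Bok2025}.
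Figure~\ref{fig:classes} shows the classes involved.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[x=1cm,y=1cm,
 box/.style={draw,rounded corners=2pt,align=center,font=\scriptsize,
   text width=3.9cm,minimum height=1.05cm,inner sep=3pt},
 old/.style={box,fill=black!4},
 new/.style={box,fill=black!14},
 sub/.style={-{Stealth[length=1.8mm]},semithick},
 head/.style={anchor=west,font=\footnotesize\bfseries,inner sep=0pt}]
\node[head] at (0,0) {(a) Star coloring};
\node[new] (s1) at (2.1,-0.85) {\textbf{$2P_2$-free}\\
  \emph{Here} NP-complete\\ Theorem~\ref{thm:star}};
\node[new] (s2) at (7.1,-0.85) {\textbf{Split}\\
  \emph{Here} NP-complete at $\omega$\\ Theorem~\ref{thm:star}};
\node[new] (s3) at (12.1,-0.85) {\textbf{Strongly chordal split}\\
  \emph{Here} exact criterion\\ Theorem~\ref{thm:strong}};
\draw[sub] (s1)--(s2);
\draw[sub] (s2)--(s3);
\node[head] at (0,-1.9) {(b) Injective coloring};
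\node[new] (i1) at (2.1,-2.75) {\textbf{$(2P_1+P_4)$-free}\\
  \emph{Here} NP-complete\\ Theorem~\ref{thm:injective}};
\node[old,text width=8.9cm] (i2) at (9.6,-2.75)
  {\textbf{$H$-free, for $H$ a proper induced subgraph of $2P_1+P_4$}\\
  \emph{Known} polynomial time~\cite{Bok2025}};
\draw[sub] (i1)--(i2);
\node[head] at (0,-3.8) {(c) Acyclic coloring};
\node[new] (a1) at (2.1,-4.65) {\textbf{$2P_2$-free}\\
  \emph{Here} NP-complete\\ Theorem~\ref{thm:acyclic}};
\node[old] (a2) at (7.1,-4.65) {\textbf{Split}\\
  \emph{Known} polynomial time~\cite{Gebremedhin2009}};
\draw[sub] (a1)--(a2);
\end{tikzpicture}
\caption{The three open cases and some of their subclasses. Each arrow
leads from a class to a smaller one. Darker boxes contain results of
this paper, and $\omega$ is the clique number.}
\label{fig:classes}
\end{figure}

\medskip
\noindent\textbf{Our results}
\begin{enumerate}[leftmargin=*]
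\item \textbf{Star coloring of split graphs.}
It is NP-complete to decide whether the star chromatic number of a
split graph equals its clique number. This settles the case $H=2P_2$
(Theorem~\ref{thm:star}).

\item \textbf{Injective coloring of $(2P_1+P_4)$-free graphs.}
The problem is NP-complete. The hard instances consist of two cliques
attached to a complete multipartite graph
(Theorem~\ref{thm:injective}).

\item \textbf{Acyclic coloring of $2P_2$-free graphs.}
The problem is NP-complete. The hard instances consist of one clique
and three independent sets (Theorem~\ref{thm:acyclic}).

\item \textbf{Complete classifications.}
Together with the results of Bok et al., these theorems determine the
complexity of all three problems on $H$-free graphs for every $H$
(Theorem~\ref{thm:dichotomy}).

\item \textbf{Strongly chordal split graphs.}
A star coloring needs an extra color exactly when the neighborhoods of
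two vertices on the independent side cover the maximum clique. An
optimal coloring can be found in polynomial time
(Theorem~\ref{thm:strong}).
\end{enumerate}

Section~\ref{sec:prelim} fixes notation and states the earlier
classification. Sections~\ref{sec:star}, \ref{sec:injective},
and~\ref{sec:acyclic} contain the three reductions, and
Section~\ref{sec:dichotomy} derives the dichotomies.
Section~\ref{sec:strong} treats strongly chordal split graphs.
Section~\ref{sec:conclusion} lists some further questions.

\section{Notation and preliminaries}
\label{sec:prelim}

Graphs are finite and simple. We write $N(v)$ for the set of neighbors
of $v$, put $N[v]=N(v)\cup\{v\}$, and denote the clique number of $G$ by
$\omega(G)$. The path on $t$ vertices is $P_t$. Disjoint union is
written as addition, so $2P_2=P_2+P_2$. A graph is \emph{$H$-free} if
none of its induced subgraphs is isomorphic to $H$. A \emph{split
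graph} has a vertex partition into a clique and an independent set.
Every split graph is $2P_2$-free.

A proper coloring is \emph{acyclic} if no cycle receives only two
colors. It is a \emph{star coloring} if no path on four vertices
receives only two colors. It is \emph{injective} if any two vertices at
distance at most two have different colors. As in~\cite{Bok2025},
injective colorings are required to be proper. The least number of
colors in a star coloring of $G$ is $\chis(G)$. The problems
\textsc{Acyclic Coloring}, \textsc{Star Coloring}, and
\textsc{Injective Coloring} take a graph $G$ and an integer $k$, and
ask for a coloring of the respective kind with at most $k$ colors. All
three belong to NP, since one can inspect every pair of color classes
in polynomial time.

\begin{theorem}[Bok et al.~\cite{Bok2025}]
\label{thm:bok}
Fix a graph $H$ and restrict the input to $H$-free graphs.
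\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{\textsc{Acyclic Coloring}} and
\textnormal{\textsc{Star Coloring}} are solvable in polynomial time if
$H$ is an induced subgraph of $P_4$. They are NP-complete if $H$ is not
an induced subgraph of $P_4$ and $H\ne2P_2$.
\item \textnormal{\textsc{Injective Coloring}} is solvable in
polynomial time if $H$ is a proper induced subgraph of $2P_1+P_4$. It
is NP-complete if $H$ is not an induced subgraph of $2P_1+P_4$.
\end{enumerate}
\end{theorem}

Two of our reductions start from \textsc{3-SAT}, with exactly three
literals on distinct variables in each clause~\cite{GareyJohnson1979}.
The variables are $x_1,\ldots,x_r$ and the clauses are
$D_1,\ldots,D_m$, where $m\ge1$. After deleting unused variables and
listing every clause twice, we may assume that each variable occurs at
least twice. Note that $r\ge3$.

\section{Hardness of star coloring on split graphs}
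\label{sec:star}

Every nonempty split graph has a partition into a clique $K$ and an
independent set $I$ such that each vertex of $I$ has a nonneighbor in
$K$. To obtain one, move a vertex of $I$ into $K$ if it is adjacent to
all of $K$. We call such a partition \emph{normal}. It satisfies
$|K|=\omega(G)$. For $x\in K$, let $A(x)$ be the set of vertices of $I$
that are not adjacent to $x$. These are the vertices that may repeat
the color of $x$. A map $f\colon I\to K$ is \emph{admissible} if
$u\in A(f(u))$ for every $u\in I$ and
\begin{equation}
\label{eq:pair}
v\in A(f(u))\quad\text{or}\quad u\in A(f(v))
\qquad\text{for all distinct }u,v\in I.
\end{equation}

\begin{lemma}
\label{lem:admissible}
Let $(K,I)$ be a normal partition of a split graph $G$. Then
$\chis(G)=\omega(G)$ if an admissible map exists, and
$\chis(G)=\omega(G)+1$ otherwise.
\end{lemma}

\begin{proof}
Distinct colors on $K$ and one further color on all of $I$ form a star
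coloring. Hence $\omega(G)\le\chis(G)\le\omega(G)+1$. In a proper
coloring with $|K|$ colors, name each color by the vertex of $K$ that
carries it. These colorings then correspond to the maps
$f\colon I\to K$ with $u\in A(f(u))$ for all $u$.

If $u,v$ violate~\eqref{eq:pair}, then $f(u)\ne f(v)$, and
$u,f(v),f(u),v$ is a two-colored path. Conversely, let
$v_1,v_2,v_3,v_4$ be a two-colored path. It contains at most one vertex
of $K$ in each color, and each of its edges has an end in $K$. Its
vertices in $K$ must therefore be $v_2$ and $v_3$. Thus $f(v_1)=v_3$
and $f(v_4)=v_2$, and the pair $v_1,v_4$ violates~\eqref{eq:pair}.
\end{proof}

Condition~\eqref{eq:pair} can express a conflict between a variable and
a clause. The obstacle is that a vertex which avoids a conflict by
belonging to $A(x)$ is also allowed to use the color $x$. We therefore
add guard vertices that confine every other vertex to its intended
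colors.

\begin{theorem}
\label{thm:star}
It is NP-complete to decide whether a connected split graph $G$
satisfies $\chis(G)=\omega(G)$. In particular,
\textnormal{\textsc{Star Coloring}} is NP-complete on split graphs.
\end{theorem}

\begin{proof}
Membership in NP follows because the clique number of a split graph is
computable in polynomial time. We reduce from \textsc{3-SAT}. Put
\[
p=r+m,\qquad s=2p+1,\qquad \ell=3p+1,\qquad n=3s=2\ell+1.
\]
For $t\in\mathbb Z_n$, let $R_t=\{t,t+1,\ldots,t+\ell\}$ be the
\emph{arc} that starts at $t$ and ends at $t+\ell$. For an integer $i$,
let $T_i=\{i,i+s,i+2s\}\subseteq\mathbb Z_n$. The sets
$T_1,\ldots,T_s$ partition $\mathbb Z_n$. The complement of an arc has
$\ell\ge s$ consecutive elements, so it meets every $T_i$. Thus no arc
contains any $T_i$.

\step{The split graph.}
The independent set $I$ consists of \emph{guards} $u_t$ for
$t\in\mathbb Z_n$ and a set $W=\{w_1,\ldots,w_p\}$ with one vertex for
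each variable and each clause. Every vertex of $W$ has several
\emph{options}, and each option \emph{excludes} some other vertices of
$W$. A variable has its two truth values as options. Such an option
excludes the clauses in which it makes the literal of that variable
false. A clause has its three literals as options. Such an option
excludes only the variable of that literal.

The clique $K$ has a vertex $g_t$ for each $t\in\mathbb Z_n$ and a
vertex $h_{i,o}$ for each option $o$ of each $w_i$. The edges between
$K$ and $I$ are specified by the nonneighborhoods
\begin{align*}
A(g_t)&=\{u_{t'}:t'\in R_t\}\cup\{w_i\in W:t\notin T_i\},\\
A(h_{i,o})&=\{u_{t'}:t'\in T_i\}\cup
   \{w\in W:o\text{ does not exclude }w\}.
\end{align*}
We have $u_t\in A(g_t)$ and $w_i\in A(h_{i,o})$, so the partition is
normal. Also, $u_t$ is adjacent to $g_{t+1}$ and $w_i$ is adjacent to
$g_i$, so $G$ is connected. The graph has $O(r+m)$ vertices. By
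Lemma~\ref{lem:admissible}, it remains to show that an admissible map
exists exactly when the formula is satisfiable.

\step{Counting pairs of guards.}
Let $f$ be admissible. Say that a guard $u$ \emph{covers} the pair
$\{u,u'\}$ if $u'$ is another guard in $A(f(u))$. A guard with a color
$g_t$ covers $\ell$ pairs. A guard with a color $h_{i,o}$ covers two
pairs, and $2<\ell$. By~\eqref{eq:pair}, all $\binom n2=n\ell$ pairs of
guards are covered. It follows that every guard has a color of the form
$g_t$ and that every pair is covered exactly once.

Each guard $u_t$ has thus selected an arc containing $t$. Only one of
$u_t$ and $u_{t+1}$ covers their pair. Hence either the arc of $u_t$
ends at $t$, or the arc of $u_{t+1}$ starts at $t+1$. No arc starts and
ends at the same element. If the arc of some $u_t$ does not end at $t$,
this alternative propagates around $\mathbb Z_n$, and the arc of every
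guard starts at its index. We are left with two cases:
\[
f(u_t)=g_t\ \text{ for all }t,\qquad\text{or}\qquad
f(u_t)=g_{t-\ell}\ \text{ for all }t.
\]

Suppose the second case holds. For $t\in T_{1+\ell}$ we have
$t-\ell\in T_1$, so $w_1\notin A(f(u_t))$. Condition~\eqref{eq:pair}
then puts all three guards indexed by $T_{1+\ell}$ in $A(f(w_1))$.
However, $T_{1+\ell}=T_{p+1}$ lies in no arc and is disjoint from
$T_1,\ldots,T_p$. No vertex of $K$ can serve as $f(w_1)$. Therefore the
first case holds.

\step{Options and truth values.}
For $t\in T_i$, we now have $w_i\notin A(f(u_t))$. Hence $A(f(w_i))$
contains the three guards indexed by $T_i$. This forces
$f(w_i)=h_{i,o}$ for an option $o$ of $w_i$. The options selected by the
variables form a truth assignment. If a clause selected a false
literal, then the clause and the variable of that literal would exclude
each other, contrary to~\eqref{eq:pair}. The assignment is therefore
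satisfying.

Conversely, take a satisfying assignment. Let each variable select its
value and each clause select a true literal. Put $f(w_i)=h_{i,o}$ for
the selected option $o$, and put $f(u_t)=g_t$. For distinct
$t,t'\in\mathbb Z_n$, one of $t'-t$ and $t-t'$ belongs to
$\{1,\ldots,\ell\}$, so~\eqref{eq:pair} holds for two guards. For a pair
$u_t,w_i$, we have $w_i\in A(g_t)$ if $t\notin T_i$, and
$u_t\in A(f(w_i))$ if $t\in T_i$. Two vertices of $W$ exclude each other
only when a clause selects a false literal, which does not occur. Thus
$f$ is admissible.
\end{proof}

\section{Hardness of injective coloring on \texorpdfstring{$(2P_1+P_4)$}{(2P1+P4)}-free graphs}
\label{sec:injective}

An injective coloring gives distinct colors to the vertices of every
closed neighborhood. We choose the number of colors so that one closed
neighborhood uses them all. Each remaining vertex will have only two or
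three possible colors.

\begin{theorem}
\label{thm:injective}
\textnormal{\textsc{Injective Coloring}} is NP-complete on connected
$(2P_1+P_4)$-free graphs.
\end{theorem}

\subsection{A sufficient condition for the graph class}

\begin{lemma}
\label{lem:class}
Let $V(G)$ be partitioned into sets $B$, $C$, and $M$. Suppose that $B$
and $C$ are cliques with no edges between them and that $G[M]$ is
complete multipartite. Suppose also that each part $S$ of $G[M]$ has the
following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The sets $N(b)\cap S$ for $b\in B$ are totally ordered by
inclusion, as are the sets $N(c)\cap S$ for $c\in C$.
\item If $b\in B$ and $c\in C$ have a common neighbor in $S$, then at
most one vertex of $S$ is adjacent to neither of them.
\end{enumerate}
Then $G$ is $(2P_1+P_4)$-free.
\end{lemma}

\begin{proof}
Let $P$ be an induced four-vertex path, and let $Z$ be the set of
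vertices outside $P$ with no neighbor on $P$. We show that $Z$ is a
clique. Both $G[M]$ and $G[B\cup C]$ are $P_4$-free, so $P$ meets both
$M$ and $B\cup C$.

If $P$ meets two parts of $G[M]$, then $Z$ misses $M$. It also misses
one of the cliques $B$ and $C$, since $P$ meets that clique. Hence $Z$
lies in the other one.

Now let $V(P)\cap M$ lie in a single part $S$. Suppose that $P$ misses
$C$. Since $B$ is a clique and $S$ is independent, the middle vertices
of $P$ lie in $B$ and its ends lie in $S$. The middle vertices then have
incomparable neighborhoods in $S$, contrary to~(i). The same argument
applies if $P$ misses $B$. Thus $P$ meets both cliques, and it contains
a subpath $b,v,c$ with $b\in B$, $v\in S$, and $c\in C$. These three
vertices keep $B$, $M\setminus S$, and $C$ out of $Z$. By~(ii), we have
$|Z|\le1$.
\end{proof}

\subsection{The construction}

We reduce from \textsc{3-SAT}. An \emph{occurrence} is a literal
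together with the clause in which it appears. Suppose that $x_i$ has
$t_i\ge2$ occurrences, and denote them by $e_{i,h}$ for
$h\in\mathbb Z_{t_i}$.

The graph $G[M]$ is complete multipartite. It has one part $\{z\}$ and
one part $M_e=\{a_e,p_e,q_e\}$ for each occurrence $e$. The clique $B$
contains two vertices $b_e,b'_e$ for each occurrence and two
\emph{clause slots} $d_{j,1},d_{j,2}$ for each clause $D_j$. The clique
$C$ contains a vertex $c_e$ for each occurrence and \emph{variable
slots} $s_{i,h}$ for each $i$ and each $h\in\mathbb Z_{t_i}$. No edge
joins $B$ to $C$.

Associate the two variable slots $s_{i,h}$ and $s_{i,h+1}$ with the
occurrence $e_{i,h}$. Its \emph{main slot} is $s_{i,h}$ if its literal
is positive, and $s_{i,h+1}$ if its literal is negative. The other one
is its \emph{spare slot}. For each variable, these associations form a
cycle of length $2t_i$ that alternates between occurrences and slots.
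The cycle has exactly two perfect matchings. We let the matching
$e_{i,h}\mapsto s_{i,h}$ represent true and the matching
$e_{i,h}\mapsto s_{i,h+1}$ represent false. An occurrence is matched to
its main slot exactly when its literal is true.

The neighbors of $z$ in $B\cup C$ are the clause slots and the variable
slots. The neighborhoods in $M_e$ are as follows, where $D_j$ is the
clause of $e$.
\begin{center}
\begin{tabular}{@{}ll@{\qquad}ll@{}}
\toprule
Vertex of $B$ & Neighbors in $M_e$ & Vertex of $C$ & Neighbors in $M_e$\\
\midrule
$b_e$ & $p_e$ & $c_e$ & $q_e$\\
$b'_e$ & $p_e,q_e$ & main slot of $e$ & none\\
$d_{j,1},d_{j,2}$ & none & spare slot of $e$ & $q_e$\\
any other clause slot & $p_e,q_e$ & any other variable slot & $p_e,q_e$\\
$b_{e'},b'_{e'}$ with $e'\ne e$ & none & $c_{e'}$ with $e'\ne e$ & none\\
\bottomrule
\end{tabular}
\end{center}
This defines a connected graph $G$ with $O(m)$ vertices. Put
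$k=|N[z]|$.

A vertex of $B$ has neighborhood $\varnothing$, $\{p_e\}$, or
$\{p_e,q_e\}$ in $M_e$. A vertex of $C$ has neighborhood $\varnothing$,
$\{q_e\}$, or $\{p_e,q_e\}$ there. Both families are chains. If a set
from the first family meets a set from the second, their union omits
only $a_e$. The part $\{z\}$ satisfies the conditions of
Lemma~\ref{lem:class} trivially. Hence $G$ is $(2P_1+P_4)$-free.

\subsection{Available colors and perfect matchings}

The set $N[z]$ consists of $M$ and all the slots. An injective
$k$-coloring uses each color exactly once on this set, so we name the
colors by these vertices. Call a color \emph{available} for a vertex
$v\notin N[z]$ if its name is at distance at least three from $v$.

\begin{lemma}
\label{lem:available}
Let $e$ be an occurrence in $D_j$. The available colors are
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $a_e$, the main slot of $e$, and the spare slot of $e$, for $b_e$;
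\item $a_e$ and the main slot of $e$, for $b'_e$;
\item $a_e$, $d_{j,1}$, and $d_{j,2}$, for $c_e$.
\end{enumerate}
A choice of available colors is an injective coloring if and only if it
uses distinct colors on $B\setminus N[z]$, uses distinct colors on
$C\setminus N[z]$, and separates $b'_e$ from $c_e$ for every $e$.
\end{lemma}

\begin{proof}
Let $v\in\{b_e,b'_e,c_e\}$. Its neighborhood in $M$ is a nonempty subset
of $\{p_e,q_e\}$. It is therefore within distance two of every vertex of
$M\setminus M_e$. Both $p_e$ and $q_e$ are adjacent to $b'_e\in B$ and
to the slots in $C$ of every variable other than that of $e$. Since $B$
and $C$ are cliques, $v$ is within distance two of $p_e$ and $q_e$. On
the other hand, $N[a_e]=\{a_e\}\cup(M\setminus M_e)$ is disjoint from
$N[v]$. Thus $a_e$ is the only available color in $M$.

The slots in the clique containing $v$ are adjacent to $v$. A vertex of
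$B$ and a vertex of $C$ are within distance two exactly when they have a
common neighbor in $M$. The table now gives the three lists. It also
shows that $b'_e,c_e$ are the only pairs outside $N[z]$ that lie in
different cliques and are within distance two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Suppose that $G$ has an injective $k$-coloring. At most one of $b_e$ and
$b'_e$ has color $a_e$, so at least one of them uses a slot of $e$. Each
slot colors at most one vertex of $B$. The variable $x_i$ has $t_i$
occurrences and $t_i$ slots. Hence each occurrence uses exactly one
slot, and these choices form a perfect matching of the cycle of $x_i$.
Give $x_i$ the truth value represented by that matching.

Consider a clause $D_j$. Its three vertices $c_e$ have different colors,
and it has only two clause slots. One of these vertices therefore has
color $a_e$. For that occurrence, $b'_e$ cannot have color $a_e$, so it
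uses the main slot of $e$. The literal of $e$ is true. Thus every clause
is satisfied.

Conversely, take a satisfying assignment, and let $\sigma(e)$ be the
slot matched to $e$ by the corresponding matchings. Select one true
occurrence in each clause. For a selected occurrence $e$, color $b_e$
and $c_e$ with $a_e$, and color $b'_e$ with $\sigma(e)$. This last color
is available because $\sigma(e)$ is the main slot. For an unselected
occurrence $e$, color $b'_e$ with $a_e$ and $b_e$ with $\sigma(e)$.
Finally, give the two remaining vertices $c_e$ of each clause $D_j$ the
colors $d_{j,1}$ and $d_{j,2}$. The conditions of
Lemma~\ref{lem:available} hold, so we have an injective $k$-coloring.
\end{proof}

\section{Hardness of acyclic coloring on \texorpdfstring{$2P_2$}{2P2}-free graphs}
\label{sec:acyclic}

Split graphs cannot give hardness for acyclic coloring, since they are
chordal. We use one clique and three independent sets instead. The
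construction is easier to describe in the complement $F$ of the graph
$G$ to be colored. The graph $G$ is $2P_2$-free exactly when $F$ has no
induced four-cycle, and color classes of $G$ are cliques of $F$. Say
that two disjoint vertex pairs \emph{touch} if an edge of $F$ joins
them. In a proper coloring of $G$, two monochromatic pairs of different
colors form a two-colored four-cycle exactly when they do not touch.

\begin{theorem}
\label{thm:acyclic}
\textnormal{\textsc{Acyclic Coloring}} is NP-complete on $2P_2$-free
graphs.
\end{theorem}

\begin{proof}
We reduce from \textsc{Independent Set}~\cite{GareyJohnson1979}. Let the
input be a graph $\Gamma_0$ and a target $\ell_0$ with
$1\le\ell_0\le|V(\Gamma_0)|$. Subdivide every edge twice. This increases
the independence number by exactly $|E(\Gamma_0)|$~\cite{Poljak1974}.
Put the original vertices in $V_1$, and put the two new vertices of each
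edge in $V_2$ and $V_3$, one in each. These three sets are independent.
Let $n$ be their total size, and add $n+3$ isolated vertices to each of
them. Call the resulting graph $\Gamma$, and put
$\ell=\ell_0+|E(\Gamma_0)|+3(n+3)$. The input is positive exactly when
$\Gamma$ has an independent set of size $\ell$. Moreover,
\begin{equation}
\label{eq:padding}
|V_i|+|V_j|\le3n+6\le\ell-3\qquad\text{for }i\ne j.
\end{equation}
Indices of these sets are taken modulo three.

\step{The complement graph.}
The graph $F$ has two vertices $a_v,b_v$ for each $v\in V(\Gamma)$. Put
$A_i=\{a_v:v\in V_i\}$ and $B_i=\{b_v:v\in V_i\}$, and let $A$ and $B$
be the respective unions. The edges of $F$ are
\begin{enumerate}[label=(\roman*)]
\item all pairs within each $A_i$;
\item the pairs $a_vb_v$ for $v\in V(\Gamma)$;
\item the pairs $a_ub_v$ with $u\in V_i$, $v\in V_{i+1}$, and
$uv\notin E(\Gamma)$.
\end{enumerate}
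Thus $B$ is independent in $F$. A vertex $b_v\in B_i$ has the single
neighbor $a_v$ in $A_i$, and all its other neighbors lie in $A_{i-1}$.
Let $G$ be the complement of $F$, and put $k=|V(G)|-\ell$.

Suppose that $F$ has an induced four-cycle. Since $F[A]$ has no induced
$P_3$, the cycle contains two vertices of $B$, and they are opposite.
Its other two vertices are nonadjacent, so they lie in $A_i$ and
$A_{i+1}$ for some $i$. Only vertices of $B_{i+1}$ have neighbors in
both of these sets. Two such vertices have no common neighbor in
$A_{i+1}$, a contradiction. Hence $G$ is $2P_2$-free.

Call $\{a_v,b_v\}$ the \emph{regular pair} of $v$. Regular pairs of
distinct vertices $u,v$ in the same $V_i$ touch through the edge
$a_ua_v$. For $u\in V_i$ and $v\in V_{i+1}$, the only possible edge
between their regular pairs is $a_ub_v$. In all cases, the regular pairs
of $u$ and $v$ touch exactly when $uv\notin E(\Gamma)$.

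If $\Gamma$ has an independent set of size $\ell$, use its regular pairs
as color classes and give every other vertex a color of its own. This
uses $k$ colors. Each class has at most two vertices, so a two-colored
cycle would have length four. There is no such cycle, because the chosen
pairs touch one another.

\step{Counting repeated colors.}
Conversely, consider an acyclic coloring of $G$ with at most $k$ colors.
A color class contains at most one vertex of $B$ and meets at most one
of the sets $A_i$. A class with at least two vertices thus meets exactly
one $A_i$. Give this class, and every pair of vertices in it,
\emph{type} $i$. Let $\rho_i$ be the sum of $|X|-1$ over the classes $X$
of type $i$. Since $|X|-1\le|X\cap A_i|$, we have $\rho_i\le|V_i|$. The
bound on the number of colors gives $\rho_1+\rho_2+\rho_3\ge\ell$.
By~\eqref{eq:padding}, it follows that $\rho_i\ge3$ for every $i$.

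Suppose that some pair $P$ of type $i$ is not regular. Then
$P\subseteq A_i\cup B_{i+1}$. Every pair $R$ of type $i-1$ lies in
$A_{i-1}\cup B_{i-1}\cup B_i$ and must touch $P$. The only edges of $F$
between these two sets are the edges $a_vb_v$ with $v\in V_i$.
Consequently, $R$ contains a vertex of the set $\{b_v:a_v\in P\}$, which
has at most two elements. In particular, no pair of type $i-1$ lies
within $A_{i-1}$. Every class of type $i-1$ therefore has exactly two
vertices, and there are at most two such classes. This gives
$\rho_{i-1}\le2$, a contradiction.

All monochromatic pairs are thus regular, and every color class has at
most two vertices. There are at least $\ell$ such pairs, and they touch
one another. Their indices form an independent set in $\Gamma$.
\end{proof}

\section{The complete classifications}
\label{sec:dichotomy}

\begin{theorem}
\label{thm:dichotomy}
Fix a graph $H$ and restrict the input to $H$-free graphs.
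\begin{enumerate}[label=\textnormal{(\roman*)}]
\item \textnormal{\textsc{Acyclic Coloring}} and
\textnormal{\textsc{Star Coloring}} are solvable in polynomial time if
$H$ is an induced subgraph of $P_4$, and are NP-complete otherwise.
\item \textnormal{\textsc{Injective Coloring}} is solvable in polynomial
time if $H$ is a proper induced subgraph of $2P_1+P_4$, and is
NP-complete otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:bok} covers every case except $H=2P_2$ in~(i) and
$H=2P_1+P_4$ in~(ii). The first exception is settled by
Theorems~\ref{thm:star} and~\ref{thm:acyclic}, since split graphs are
$2P_2$-free. The second is settled by Theorem~\ref{thm:injective}.
\end{proof}

\section{An exact algorithm for strongly chordal split graphs}
\label{sec:strong}

For $t\ge3$, a \emph{$t$-sun} has a clique $y_1,\ldots,y_t$ and an
independent set $u_1,\ldots,u_t$, where the neighbors of $u_i$ are $y_i$
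and $y_{i+1}$, with indices modulo $t$. The \emph{strongly chordal}
graphs are the chordal graphs without induced suns~\cite{Farber1983}.
Das and Santra observe that their hard instances contain suns and give
algorithms for several strongly chordal classes~\cite{DasSantra2026}.
Star coloring of split graphs shows a similar contrast. We use Dirac's
theorem that a noncomplete chordal graph has two nonadjacent simplicial
vertices~\cite{Dirac1961}. A vertex is \emph{simplicial} if its
neighborhood is a clique.

\begin{theorem}
\label{thm:strong}
Let $(K,I)$ be a normal partition of a strongly chordal split graph $G$.
Then $\chis(G)=\omega(G)+1$ if there are $u,v\in I$ with
$N(u)\cup N(v)=K$, and $\chis(G)=\omega(G)$ otherwise. An optimal star
coloring can be constructed in polynomial time.
\end{theorem}

\begin{proof}
Suppose that $N(u)\cup N(v)=K$. Then $u\ne v$ by normality. Any color
allowed for one of these vertices names a neighbor of the other, so the
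pair violates~\eqref{eq:pair}. Lemma~\ref{lem:admissible} gives
$\chis(G)=\omega(G)+1$ and a coloring attaining this value.

Assume that no such pair exists. If some vertex of $K$ has no neighbor
in $I$, mapping all of $I$ to it is admissible. Otherwise, define a
graph $J$ on $K$ by joining two vertices when they have a common
neighbor in $I$.

Every nonempty clique of $J$ lies in $N(u)$ for some $u\in I$. Indeed, a
minimal exception $X$ has at least three vertices. Choose distinct
$y_1,y_2,y_3\in X$. By minimality, there are $u_i\in I$ with
$N(u_i)\cap X=X\setminus\{y_i\}$ for $i=1,2,3$. These six vertices
induce a $3$-sun. The graph $J$ is also chordal. Given an induced cycle
of length at least four in $J$, choose a common neighbor in $I$ for each
of its edges. No chosen vertex sees a third vertex of the cycle, so we
again obtain an induced sun in $G$.

No vertex of $I$ is adjacent to all of $K$, so $J$ is not complete. Let
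$p,q$ be nonadjacent simplicial vertices of $J$. Choose $u_p,u_q\in I$
whose neighborhoods contain the closed neighborhoods of $p$ and $q$ in
$J$, respectively. By assumption, some $w\in K$ is adjacent to neither
$u_p$ nor $u_q$. Put
\[
I_p=N(p)\cap I,\qquad I_q=N(q)\cap I,\qquad
I_0=I\setminus(I_p\cup I_q).
\]
These sets are disjoint. Every $u\in I_p$ satisfies
$N(u)\subseteq N(u_p)$, and every $u\in I_q$ satisfies
$N(u)\subseteq N(u_q)$. Hence
\[
I_0\cup I_p\subseteq A(q),\qquad I_p\cup I_q\subseteq A(w),\qquad
I_q\cup I_0\subseteq A(p).
\]
Map $I_p$ to $q$, $I_q$ to $w$, and $I_0$ to $p$. The three inclusions
show that this map is admissible. All the choices can be made in
polynomial time, and Lemma~\ref{lem:admissible} completes the proof.
\end{proof}

\section{Concluding questions}
\label{sec:conclusion}

The three classifications for one forbidden induced subgraph are now
complete. Acyclic and star coloring share the same boundary, although
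they behave differently on split graphs. For star coloring,
Theorem~\ref{thm:star} gives hardness on chordal graphs, while
Theorem~\ref{thm:strong} shows that split graphs become tractable when
suns are excluded. We do not know whether star coloring is polynomial on
all strongly chordal graphs, or on interval graphs.

One color beyond the clique number always suffices for star coloring of
split graphs, so Theorem~\ref{thm:star} rules out only an exact
algorithm. The other two reductions raise a question about
approximation. Can acyclic coloring of $2P_2$-free graphs, or injective
coloring of $(2P_1+P_4)$-free graphs, be approximated within every fixed
ratio greater than one in polynomial time?

\end{document}
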